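# Direct extension of the de Rham complex: commuting projections on unfitted meshes and a pressure-robust Stokes method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lipschitz domain in $\mathbb R^n$ cut a background mesh arbitrarily. For simplicial finite element forms and for B-spline forms of any degree, we construct a subcomplex with a stable local basis, full approximation order, and local $L^p$-bounded commuting projections. All constants are independent of the cut, and no penalty is needed. The complex has the correct cohomology and approximates the Maxwell spectrum without spurious modes. We also use it to build an unfitted Stokes method of any order, in any dimension, whose velocity is pointwise divergence-free and exactly independent of the pressure.

## 1. Introduction

Finite element exterior calculus rests on two hypotheses: the discrete spaces form a subcomplex of the de Rham complex, and they admit uniformly bounded projections that commute with $d$ [1, 2]. On fitted meshes such projections are known [3, 11, 16, 26]. We ask whether both hypotheses can be met, with a well-conditioned local basis and full accuracy, when the mesh ignores the boundary.

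Restricting the background spaces to the domain $\Omega$ does not work. Small cuts destroy the conditioning, and a commuting projection may not exist at all.

**Example.** Let $A=(0,3)$, $B=(-1,1)$, $C=(1,1)$, $D=(-4,-1)$, $E=(4,-1)$, $F=(0,-1)$. Split $ADE$ into $ABC$, $ABD$, $ACE$, $BCF$, $BDF$, $CEF$. Tile the plane with translates and point reflections of this patch, and scale by any small factor. Let $\Omega=(-1,1)\times(-2,0)$.

The triangle $ABC$ misses $\Omega$, but its three neighbours meet $\Omega$. Let $v$ be the Whitney interpolant of the angle form about a point inside $ABC$. Then $v$ is closed on $\Omega$, so $v=d\psi$ there. A commuting projection would make $v$ the gradient of a Lagrange function on every triangle meeting $\Omega$. This is impossible, since $v$ has circulation $2\pi$ around $ABC$.

### Previous results

*Scalar problems.* Yang and Xie [27] remove the unknowns on cut elements and extend the polynomials of interior elements directly. Stability then follows from the equivalence of polynomial norms on comparable balls. Extended B-splines [18] and aggregated finite elements [6] are earlier constructions of this kind. Applied to each form degree separately, such extensions do not in general commute with $d$.

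*Unfitted complexes.* Di Pietro, Droniou and Nilsson [14] add ghost penalties to the full spaces. They prove stability and convergence for the Hodge Laplacian, assuming that the unions of active elements are uniformly Lipschitz. Nilsson and Pitassi obtain uniform Poincaré inequalities from extension operators for the continuous complex; see Licht [22]. Penalised methods are also used for Darcy flow [4] and in the multigrid study [5]. Zou, Bennetts and Guo [28] prove spectral convergence of a mixed unfitted method for a periodic Maxwell interface problem.

*Divergence-free unfitted Stokes methods.* The velocity in [23] is divergence-free outside a boundary layer. It is divergence-free everywhere in [9], at low order, and in [17], without an error analysis. The strongest result I know is that of Neilan, Olshanskii and von Wahl [24]. It gives high order on smooth two-dimensional domains and includes geometry approximation. There the influence of the pressure on the velocity is reduced but not removed, and the $L^2$ pressure estimate loses half an order. Ji and Wang [20] obtain pressure robustness for a lowest-order nonconforming method with an unfitted interior interface.

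### What is new

To my knowledge, the following results are new. They hold on every bounded Lipschitz domain, in every dimension $n\ge2$, with no assumption on the cut or on the union of active elements.

1. **Theorem 1** gives a stable, polynomial-preserving unfitted subcomplex with local $L^p$-bounded commuting projections, for simplicial elements and for trimmed splines of any degree.
2. **Corollary 6** shows that the unmodified Galerkin method on this complex has the correct cohomology and spectrum.
3. **Theorem 8** gives a divergence-free, exactly pressure-robust Stokes method of any order with an unfitted no-slip boundary. Its velocity and pressure estimates are optimal.

The main step is formula (6) below. It is the direct extension of [27] plus a local correction that vanishes on polynomials and restores commutation. The correction comes from a quantitative form of the classical acyclic carrier argument. The projections use inward mollification [15, 26] and, as in [3, 16], an induction on the form degree.

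We assume quasi-uniform, sufficiently fine meshes and exact integration over $\Omega$ and its boundary. Constants depend on the degree. The complex carries no essential boundary conditions.

## 2. Setting and main theorem

Let $\Omega\subset\mathbb R^n$ be bounded, open, connected, and locally the epigraph of a Lipschitz function. Let $\Gamma=\partial\Omega$, and let $\varrho$ be the signed distance to $\Gamma$, positive in $\Omega$. There are $\delta_0,c_0\in(0,1)$ with the following property.

**(G)** If $|\varrho(x)|<\delta_0$, there is a unit vector $e$ with $\partial_e\varrho\ge c_0$ a.e. in $B(x,\delta_0)$.

To see this, let $e$ be the vertical direction of a chart and let $t>0$ be small. If $y\in\overline\Omega$, then $B(y+te,c_0t)\subset\Omega$. If $y\notin\Omega$, then $B(y-te,c_0t)$ misses $\overline\Omega$. Hence $\varrho(y+te)\ge\varrho(y)+c_0t$, and compactness of $\Gamma$ gives (G).

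Fix $r\ge1$. We consider two background complexes $V^\bullet$. Each has a mesh $\mathcal T$, shape spaces $\mathcal P^k$, and a basis $b_i$ with dual functionals $\lambda_i$. Each index $i$ is attached to a closed cell $\sigma_i$ of a cell complex $\mathcal K$.

**Case I (simplices [1]).** The mesh $\mathcal T$ triangulates $\mathbb R^n$ by simplices of diameter at most $h$ and inradius at least $\gamma h$. The complex $\mathcal K$ consists of all their faces, $V^k=\mathcal P_r^-\Lambda^k(\mathcal T)$, and $\mathcal P^k=\mathcal P_r^-\Lambda^k$. For $n=3$ these are the Lagrange, Nédélec, Raviart–Thomas and discontinuous elements. The functionals are the canonical moments
$$\lambda_i(v)=\int_{\sigma_i}\operatorname{tr}v\wedge\zeta_i,$$
with test forms $\zeta_i$ transported affinely from fixed bases on reference simplices.

**Case II (splines [8]).** The complex $\mathcal K$ consists of all faces of a Cartesian grid of spacing $\ell=h/\sqrt n$. Let $\beta_r$ be the centred cardinal B-spline of degree $r$. In one variable, the vertex $j\ell$ carries $\beta_r(x/\ell-j)$, and the edge $[j\ell,(j+1)\ell]$ carries $\beta_{r-1}(x/\ell-j-\frac12)\,dx/\ell$. Tensor products give one $k$-form $b_i$ for each $k$-cell. In this basis $d$ is the cubical coboundary. Here $\mathcal T$ is the knot mesh and $\mathcal P^k$ is the space of tensor-product polynomial pieces.

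Constants $C,c$, and those implied by $\lesssim$ and $\simeq$, depend only on $\Omega,n,r,\gamma$. Let $x_i$ be the barycentre of $\sigma_i$. The following facts are standard in both cases.

- **(F1)** Regarded as global polynomial forms, the $\mathcal P^k$ form a subcomplex of $V^\bullet$. The space $\mathcal P^k$ contains all $k$-forms of degree at most $r-1$, or at most $r$ if $k=0$.
- **(F2)** The support of $b_i$ is a union of elements. It contains $B(x_i,ch)$ and lies in $\overline B(x_i,(r+1)h)$. Also $|b_i|\lesssim h^{-k}$. For each element $T\subset\operatorname{supp}b_i$ and each $v\in V^k$, we have $|\lambda_i(v)|\lesssim h^k\|v\|_{L^\infty(T)}$.
- **(F3)** The functional $\lambda_i\circ d$ is a combination of those $\lambda_j$ with $\sigma_j\subset\sigma_i$. Its coefficients lie in a fixed finite set, as do the numbers $\lambda_i(1)$ when $k=0$.

An element is *active* if it meets $\Omega$, and $\Omega_h$ is the union of the active elements. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, $\|\cdot\|_s$ for the $H^s(\Omega)$ norm, and $\|\cdot\|_\omega$ for the $L^2$ norm on a set $\omega$.

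**Theorem 1.** There is $h_0=h_0(\Omega,n,r,\gamma)>0$ such that the following holds for $h\le h_0$. There is a subcomplex $K\subset\mathcal K$ that lies in $\Omega$ and contains every cell meeting $\{\varrho>Ch\}$. There are forms
$$w_j=b_j+\sum_{\sigma_i\notin K}E_{ij}b_i\qquad(\sigma_j\in K),$$
with $|E_{ij}|\le C$, and $E_{ij}=0$ unless $|x_i-x_j|\le Ch$. Their spans $W^k$, restricted to $\Omega_h$, have these properties.

**(a)** $dW^k\subset W^{k+1}$ and $\mathcal P^k\subset W^k$.

**(b)** For $w=\sum a_jw_j\in W^k$ and $1\le p\le\infty$,
$$\|w\|_{L^p(\Omega)}\simeq\|w\|_{L^p(\Omega_h)}\simeq h^{n/p-k}\|(a_j)\|_{\ell^p}.$$
In particular, $W^k$ may be identified with its restriction to $\Omega$.

**(c)** There are projections $\pi=\pi^k$ of $L^1\Lambda^k(\Omega)$ onto $W^k$ such that $d\pi u=\pi du$ whenever $u,du\in L^1$. Each active $T$ lies in an open ball $B_T$ of radius $Ch$ with
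$$\|\pi u\|_{L^\infty(T)}\lesssim h^{-n}\|u\|_{L^1(\Omega\cap B_T)}.\tag{1}$$
Hence $\pi$ is uniformly bounded on every $L^p$.

**(d)** Let $0\le m\le s\le r$ be integers, with $s=r+1$ also allowed if $k=0$. If $\tilde u$ is the Stein extension of $u\in H^s\Lambda^k(\Omega)$, then
$$\sum_{T\text{ active}}|\tilde u-\pi u|_{H^m(T)}^2\lesssim h^{2(s-m)}\|u\|_s^2.$$

By (b), mass matrices have condition number $O(1)$. By (b) and the inverse inequality, the matrices of $(u,v)+(du,dv)$ have condition number $O(h^{-2})$.

## 3. An interior complex without small holes

### Chains

For a finite subcomplex $L\subset\mathcal K$, let $|L|$ be the union of its cells. Let $\mathcal C_k(L)$ be the span of the functionals $\lambda_i$ on $V^k$ with $\sigma_i\in L$. Set $\mathcal C_{-1}(L)=\mathbb R$ and $\mathcal C_{n+1}(L)=0$. Define
$$\partial\lambda=\lambda\circ d\quad(k\ge1),\qquad \partial\lambda=\lambda(1)\quad(k=0).$$
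By (F3), this is a chain complex. We write $|\lambda|$ for the $\ell^1$ norm of the coefficients of $\lambda$.

**Lemma 2.** The homology of $\mathcal C(L)$ is the reduced real homology of $|L|$, naturally with respect to inclusions.

*Proof.* In Case II, $\mathcal C(L)$ is the augmented cellular chain complex.

In Case I, the map $\sigma\mapsto\int_\sigma$ embeds the augmented simplicial chain complex in $\mathcal C(L)$. Build $L$ one simplex at a time, faces first. When $\sigma$ is added, the relative simplicial complex is $\mathbb R\sigma$. The relative complex for $\mathcal C$ is dual to the complex of forms in $\mathcal P_r^-\Lambda^\bullet(\sigma)$ with zero boundary trace. That complex is exact below the top degree, and $\int_\sigma$ identifies its top cohomology with $\mathbb R$ [1, 10]. So the embedding is an isomorphism on relative homology. Induction and the five lemma finish the proof. ∎

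### Construction of $K$

Let $\eta_t$ be a standard nonnegative mollifier of radius $t$. Put $\varphi=\varrho*\eta_{Mh}$, where $M$ is a large constant. For $Mh<\delta_0$,
$$|\varphi-\varrho|\le Mh,\qquad|\nabla\varphi|\le1,\qquad|\nabla^2\varphi|\le \frac{C}{Mh},$$
with $C$ independent of $M$. By (G), $|\nabla\varphi|\ge c_0$ on $\{|\varrho|<\delta_0\}$.

In Case I, let $\varphi_h$ be the piecewise linear interpolant of $\varphi$, so that $|\nabla\varphi_h-\nabla\varphi|\le C/M$. Set $c_1=c_0/(2\sqrt n)$. Fix $M$ so large that
$$|\nabla\varphi(z)-\nabla\varphi(y)|\le c_1/2,\qquad|\nabla\varphi_h(z)-\nabla\varphi(y)|\le c_1/2\qquad\text{if }|z-y|\le3h.\tag{2}$$
The second condition applies only in Case I, to every simplex containing $z$.

Let $t_0=(M+1)h$, and **let $K$ consist of the cells all of whose vertices satisfy $\varphi>t_0$**. Cells of every dimension are admitted. Put $D=\{\varrho>(2M+2)h\}$. Since cells have diameter at most $h$, every cell meeting $D$ belongs to $K$, and
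$$D\subset|K|\subset\{\varphi>Mh\}\subset\Omega.\tag{3}$$

**Lemma 3.** For every $R\ge1$ there are $R'$ and $h_R>0$ with the following property. If $h\le h_R$ and $A=|K|\cap\overline B(x,Rh)$ is nonempty, then $A$ can be contracted to a point within $|K|\cap\overline B(x,R'h)$.

*Proof.* Let $U=\{\varphi_h>t_0\}$ in Case I and $U=|K|$ in Case II. There is a continuous retraction $U\to|K|$ that moves points by at most $h$. In Case I it deletes the barycentric coordinates of vertices with $\varphi\le t_0$ and renormalises the others. It therefore suffices to contract $A$ within $U$, moving points by at most $C(R)h$.

*Step 1: push $A$ into $D$.* Let $\chi$ be continuous, odd and nondecreasing, with $\chi=0$ on $[0,c_1]$ and $\chi=1$ on $[2c_1,\infty)$. Define
$$X_m=\chi(\partial_m\varphi)/\sqrt n,\qquad F_t(y)=y+tX(y)\quad(0\le t\le h).$$
Then $|X|\le1$. If $X_m(y)\ne0$, then by (2) both $\partial_m\varphi$ and $\partial_m\varphi_h$ have the sign of $X_m(y)$ on $B(y,3h)$. So $\varphi$ and $\varphi_h$ are nondecreasing along $t\mapsto F_t(y)$. In Case I this proves $F_t(U)\subset U$.

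In Case II, let $y\in|K|$, and let $v'$ be a vertex of the smallest cell containing $F_t(y)$. Define a grid point $v$ by
$$v_m=\begin{cases}\ell\lfloor y_m/\ell\rfloor,&X_m(y)>0,\\ \ell\lceil y_m/\ell\rceil,&X_m(y)<0,\\ v'_m,&X_m(y)=0.\end{cases}$$
Then $v$ is a vertex of the smallest cell containing $y$, so $\varphi(v)>t_0$. Both $v$ and $v'$ lie in $B(y,3h)$, and each $v'_m-v_m$ is zero or has the sign of $X_m(y)$. Hence $\varphi(v')\ge\varphi(v)>t_0$. Again $F_t(U)\subset U$.

Suppose $Mh<\varphi(y)\le(3M+2)h$ and $h$ is small. Then $|\varrho(y)|<\delta_0$, so $|\partial_m\varphi(y)|\ge2c_1$ for some $m$. Therefore
$$\varphi(F_h(y))\ge\varphi(y)+c_1h/\sqrt n.$$
A fixed number $N$ of repetitions of the homotopy $F_t$ thus moves $A$, within $U$, into $\{\varphi>(3M+2)h\}\subset D$. The image $A'$ lies in $\overline B(x,R_1h)$, where $R_1=R+N$.

*Step 2: contract $A'$ within $D$.* If $\varrho(x)\ge\delta_0$, that ball lies in $D$ for small $h$, and we contract it to its centre.

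Otherwise $-Rh\le\varrho(x)<\delta_0$. Take $e$ from (G), and put $L=(2R_1+2M+3)/c_0$. Translate $A'$ by $te$ for $0\le t\le Lh$. For small $h$ this motion stays in $B(x,\delta_0)$, so it increases $\varrho$ and stays in $D$. It ends in $\overline B(x+Lhe,R_1h)$. On this ball $\varrho\ge(c_0L-R-R_1)h>(2M+2)h$, so the ball lies in $D$. Contract it to its centre. ∎

Write $K[x,R]$ for the subcomplex of cells of $K$ contained in $\overline B(x,Rh)$.

**Lemma 4 (bounded filling).** For every $R\ge1$ there is $R''$ such that the following holds for $h\le h_R$ and $0\le k\le n$. If $z\in\mathcal C_k(K[x,R])$ and $\partial z=0$, then $z=\partial a$ for some $a\in\mathcal C_{k+1}(K[x,R''])$ with $|a|\le R''|z|$.

*Proof.* By Lemma 3, the inclusion $|K[x,R]|\subset|K[x,R'+1]|$ is null-homotopic. By Lemma 2, $z$ is a boundary in $\mathcal C(K[x,R'+1])$. The matrix of $\partial$ on this complex has bounded size, and by (F3) its entries lie in a fixed finite set. Only finitely many matrices can occur, so their pseudoinverses are uniformly bounded. ∎

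We apply Lemma 4 with finitely many values of $R$, each depending only on $\Omega,n,r,\gamma$. Hence a single $h_0$ suffices.

## 4. A direct extension that commutes with $d$

For $v\in V^k$ and an element $T$, let $v_T\in\mathcal P^k$ be the global polynomial form that equals $v$ on $T$. This is the direct extension. It satisfies
$$(dv)_T=d(v_T),\qquad p_T=p\quad(p\in\mathcal P^k).\tag{4}$$
Equivalence of norms and scaling give, for fixed $R,c>0$,
$$\|p\|_{L^\infty(B(x,Rh))}\le C(R,c)\,h^{-n}\|p\|_{L^1(B(x,ch))}\qquad(p\in\mathcal P^k).\tag{5}$$

Let $\mathcal A\supset K$ be the complex of cells contained in $\{\varrho\ge-(r+2)h\}$. By (F2), $b_i$ vanishes on $\Omega_h$ if $\sigma_i\notin\mathcal A$.

Call a linear map between chain spaces *controlled* if it sends each $\lambda_i$ to a chain of norm at most $C$ supported within distance $Ch$ of $x_i$. The map $\partial$ is controlled, and so are sums and compositions of controlled maps.

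**Proposition 5.** There is a controlled chain map $\Theta:\mathcal C(\mathcal A)\to\mathcal C(K)$ that is the identity on $\mathcal C(K)$ and satisfies $(\Theta\lambda)(p)=\lambda(p)$ for all $\lambda\in\mathcal C_k(\mathcal A)$ and $p\in\mathcal P^k$.

*Proof.* We must define $\Theta\lambda_i$ for $\sigma_i\in\mathcal A\setminus K$, and we do so by induction on $k$.

For such $i$, (3) gives $|\varrho(x_i)|\lesssim h$. By (G), there is an element $T$ within distance $Ch$ of $x_i$ so deep in $\Omega$ that $\sigma_j\in K$ whenever $b_j|_T\ne0$. For any chain $\lambda$ supported within distance $Ch$ of $x_i$,
$$\lambda(v_T)=\sum_{j:\ b_j|_T\ne0}\lambda\big((b_j)_T\big)\,\lambda_j(v).$$
So $v\mapsto\lambda(v_T)$ belongs to $\mathcal C_k(K)$ and is supported near $x_i$. By (F2) and (5), its norm is at most $C|\lambda|$.

If $k=0$, set $a_i=0$. If $k\ge1$, then $\Theta\partial\lambda_i$ is already defined. It is a cycle of bounded norm supported near $x_i$. Lemma 4 gives $a_i\in\mathcal C_k(K)$, of bounded norm and supported near $x_i$, with $\partial a_i=\Theta\partial\lambda_i$. Define
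$$\boxed{(\Theta\lambda_i)(v)=\lambda_i(v_T)+a_i(v-v_T).}\tag{6}$$
This map is controlled, and by (4) it is exact on polynomials.

It remains to check $\partial\Theta=\Theta\partial$. For $k=0$ this says $(\Theta\lambda_i)(1)=\lambda_i(1)$, which holds. For $k\ge1$ and $v\in V^{k-1}$,
$$(\Theta\lambda_i)(dv)=(\partial\lambda_i)(v_T)+(\Theta\partial\lambda_i)(v-v_T)=(\Theta\partial\lambda_i)(v).$$
The last step uses polynomial exactness in degree $k-1$. ∎

**Proof of Theorem 1(a).** Define
$$Ev=\sum_{\sigma_i\in\mathcal A}(\Theta\lambda_i)(v)\,b_i,\qquad w_j=Eb_j\quad(\sigma_j\in K).$$
The $w_j$ have the stated form, and $Ev=\sum_{\sigma_j\in K}\lambda_j(v)w_j$. For $\lambda\in\mathcal C(\mathcal A)$ we have $\lambda(Ev)=(\Theta\lambda)(v)$. Therefore
$$\lambda(dEv)=(\Theta\partial\lambda)(v)=(\Theta\lambda)(dv)=\lambda(Edv),\qquad\lambda(Ep)=\lambda(p).$$
The coefficients attached to $\mathcal A$ determine a form on $\Omega_h$. So $dEv=Edv$ and $Ep=p$ on $\Omega_h$. ∎

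**Proof of Theorem 1(b).** Let $\sigma_j\in K$, so that $x_j\in\Omega$. By (G) and shape regularity, $\Omega\cap B(x_j,ch)$ contains a ball $B_j$ of radius $\simeq h$ that lies in a single element. This element lies in $\operatorname{supp}b_j$.

Represent $\lambda_j|_{\mathcal P^k}$ in the $L^2$ product weighted by a scaled bump function on $B_j$. By (F2) and (5), this gives $q_j\in C_c^\infty\Lambda^k(B_j)$ with
$$(v,q_j)=\lambda_j(v)\quad(v\in V^k),\qquad|q_j|+h|\nabla q_j|\lesssim h^{k-n}.\tag{7}$$
For $w=\sum a_jw_j$ we get $a_j=(w,q_j)$, so $|a_j|\lesssim h^{k-n/p}\|w\|_{L^p(B_j)}$. Also $|w_j|\lesssim h^{-k}$. Both the balls $B_j$ and the supports of the $w_j$ have bounded overlap. Hence
$$\|w\|_{L^p(\Omega_h)}\lesssim h^{n/p-k}\|(a_j)\|_{\ell^p}\lesssim\|w\|_{L^p(\Omega)}.\qquad∎$$

In particular, $\mathcal C_k(K)$ is the dual space of $W^k$, and $\partial$ is the transpose of $d$.

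## 5. The projections

**Proof of Theorem 1(c).** We first construct commuting functionals on $L^1$. We then correct them by a chain homotopy so that they are exact on $W^\bullet$.

*Step 1: commuting functionals.* Glue the directions in (G) with a fixed partition of unity near $\Gamma$. This gives a smooth field $Y$, independent of $h$, with $|Y|\le1$ and $\varrho(x+hY(x))\ge c_0h$ on $\overline\Omega$ for small $h$. For $u\in L^1\Lambda^k(\Omega)$, the pullback
$$Su=(\mathrm{id}+hY)^*(\eta_{c_0h/2}*u)$$
is a smooth form on $\Omega$. The operator $S$ commutes with $d$, and $S1=1$.

For $\sigma_i\in K$ define
$$\widetilde{\lambda_i}(u)=\int_{\sigma_i}\operatorname{tr}Su\wedge\zeta_i,\qquad\widehat{\lambda_i}(u)=(u,q_i),$$
where $\zeta_i=1$ in Case II. Extend both definitions linearly to chains. Stokes' formula on $\sigma_i$ gives
$$\widetilde\lambda(du)=\widetilde{\partial\lambda}(u)\quad(k\ge1),\qquad\widetilde\lambda(1)=\partial\lambda\quad(k=0).\tag{8}$$
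In Case I, this is the commutation of the canonical interpolant [1] applied to $Su$. Moreover,
$$|\widetilde{\lambda_i}(u)|\lesssim h^{k-n}\|u\|_{L^1(\Omega\cap B(x_i,3h))}.\tag{9}$$

*Step 2: a homotopy.* Define $\Phi:\mathcal C(K)\to\mathcal C(K)$ by $(\Phi\lambda)(w)=\widetilde\lambda(w)$ for $w\in W^k$, and let $\Phi$ be the identity on $\mathcal C_{-1}$. By (8), (9) and part (a), $\Phi$ is a controlled chain map.

We construct controlled maps $\Psi:\mathcal C_k(K)\to\mathcal C_{k+1}(K)$ with
$$\mathrm{id}-\Phi=\partial\Psi+\Psi\partial.\tag{10}$$
Take $\Psi=0$ on $\mathcal C_{-1}$. Suppose (10) holds in degree $k-1$, and set $z=\lambda_i-\Phi\lambda_i-\Psi\partial\lambda_i$. Then
$$\partial z=(\mathrm{id}-\Phi-\partial\Psi)\partial\lambda_i=0.$$
The cycle $z$ has bounded norm and is supported near $x_i$. Let $\Psi\lambda_i$ be its filling from Lemma 4. For $k=n$ the lemma says that $z=0$.

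*Step 3: the projection.* For $\lambda\in\mathcal C_k(K)$ set
$$\lambda^\sharp(u)=\widetilde\lambda(u)+\widehat{\Psi\lambda}(du)+\widehat{\Psi\partial\lambda}(u),\qquad\pi u=\sum_{\sigma_j\in K}\lambda_j^\sharp(u)\,w_j.$$
The middle term is understood distributionally. It is defined for every $u\in L^1$, because the $q_i$ are smooth and compactly supported in $\Omega$.

By (7), (9) and the control of $\Psi$,
$$|\lambda_j^\sharp(u)|\lesssim h^{k-n}\|u\|_{L^1(\Omega\cap B(x_j,Ch))}.$$
This gives (1). For $w\in W^k$, (7) and (10) give
$$\lambda^\sharp(w)=(\Phi\lambda+\partial\Psi\lambda+\Psi\partial\lambda)(w)=\lambda(w),$$
so $\pi w=w$. Finally, by (8), $dd=0$ and $\partial\partial=0$,
$$\lambda^\sharp(du)=\widetilde{\partial\lambda}(u)+\widehat{\Psi\partial\lambda}(du)=(\partial\lambda)^\sharp(u).$$
Thus $\lambda(\pi du)=\lambda(d\pi u)$ for every $\lambda\in\mathcal C(K)$, that is, $\pi du=d\pi u$. ∎

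**Proof of Theorem 1(d).** Let $p$ be the averaged Taylor polynomial of $\tilde u$ on $B_T$ of degree $s-1$, with $p=0$ if $s=0$. By (F1) and part (a),
$$\tilde u-\pi u=(\tilde u-p)-\pi(u-p)\quad\text{on }T.$$
Apply (1), the inverse inequality on $T$, and the Bramble–Hilbert lemma on $B_T$. Then sum over $T$. ∎

## 6. Cohomology and spectra

Let $H\Lambda^k=\{u\in L^2\Lambda^k(\Omega):du\in L^2\}$. In this section the $L^2$ products may carry bounded, measurable, symmetric, uniformly positive definite weights. Constants may depend on these weights.

On a Lipschitz domain, $d$ has closed range, the cohomology is finite-dimensional, and the pseudoinverse $G$ of $d$ is compact [25]. Here $Gf$ is the solution of least norm of $du=Pf$, where $P$ is the orthogonal projection onto $dH\Lambda^k$. A change of weights composes $G$ with bounded projections, so it preserves compactness. Define $P_h$ and $G_h$ in the same way from $W^k$.

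**Corollary 6.** Uniformly over the background meshes, the following hold.

1. For small $h$, the inclusion $W^\bullet\subset H\Lambda^\bullet$ induces an isomorphism in cohomology.
2. $\|G-G_h\|\to0$ in operator norm as $h\to0$. In particular, the discrete Poincaré constants are bounded.
3. The positive eigenvalues of $(du,dv)=\kappa(u,v)$ on $W^k$, listed with multiplicity, converge to the corresponding eigenvalues on $H\Lambda^k$. The eigenspaces also converge.

*Proof.* By Theorem 1(c,d) and density, $\pi\to\mathrm{id}$ strongly in $L^2$.

(1) If $w\in W^k$ equals $du$, then $w=d\pi u$. So the induced map is injective. On the finite-dimensional space of harmonic forms, $u\mapsto[\pi u]$ converges to the isomorphism $u\mapsto[u]$. So the induced map is surjective for small $h$.

(2) Let $v=G_hf$ and $u=GP_hf$. Then $du=dv=P_hf\in W^{k+1}$. Hence $v-\pi u$ is a closed element of $W^k$, and it is orthogonal to both $u$ and $v$. This gives $\|v-u\|\le\|u-\pi u\|$. Consequently,
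$$\|G_h-G\|\le\|(\mathrm{id}-\pi)G\|+\|(P-P_h)G^*\|.$$
Since $d\pi u=\pi du\to du$ for every $u\in H\Lambda^k$, we have $P_h\to P$ strongly. Both terms tend to zero because $G$ and $G^*$ are compact.

(3) The positive eigenvalues are the reciprocals of the nonzero eigenvalues of $G_hG_h^*$ and $GG^*$, with the same eigenvectors. These compact self-adjoint operators converge in norm. ∎

For $n=3$ and $k=1$, take the permeability and the inverse permittivity as weights. This is the magnetic field formulation of the Maxwell eigenproblem in a perfectly conducting cavity. It therefore has no spurious modes on $W^1$.

Theorem 1 also verifies the hypotheses of [2, Theorem 3.8], namely a subcomplex with uniformly bounded cochain projections. So the mixed Galerkin method for the Hodge Laplacian is uniformly stable. Problems with essential conditions on all of $\Gamma$ reduce to this case by the Hodge star.

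## 7. A pressure-robust Stokes method

Let $r\ge2$ and $f\in L^2(\Omega)^n$. Consider
$$-\Delta u+\nabla p=f,\qquad\operatorname{div}u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\Gamma.$$
For viscosity $\nu$, replace $f,p$ by $f/\nu,p/\nu$. The velocity estimates below are then unchanged.

We identify $W^1$ and $X_h=W^{n-1}$ with vector fields, and $W^0$ and $W^n$ with functions. From now on $\pi$ without a superscript means $\pi^{n-1}$. Since $\operatorname{div}:H(\operatorname{div})\to L^2$ is onto, commutation gives $\operatorname{div}X_h=W^n$. Let $Z_h$ be the divergence-free subspace of $X_h$.

We use the $H(\operatorname{div})$ interior penalty form [12] and a residual term as in [19]. In the residual term, the force is replaced by its commuting projection, as Lederer and Vock [21] do on fitted meshes. Two pressure variables are used, similarly to [9, 24]. A local correction of the load on $\Gamma$ then removes the pressure from the velocity error exactly.

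### 7.1 Patches and the viscous form

For each active $T$ there is an open set $\omega_T$ of diameter $\lesssim h$, star-shaped with respect to a ball $B_T^*$ of radius $h$, with
$$\Omega\cap B_T\subset\omega_T\subset\Omega.$$
If $B_T\subset\Omega$, take $\omega_T=B_T$. Otherwise let $x$ be the centre of $B_T$, take $e$ from (G), and put $B_T^*=B(x+Lhe,h)$. Let $\omega_T$ be the union of all segments from $\Omega\cap B_T$ to $B_T^*$. For a large fixed $L$, their directions are within $c_0/2$ of $e$. For small $h$, $\varrho$ therefore increases along them, and $\omega_T\subset\Omega$.

Let $\Sigma$ consist of $\Gamma$ and the parts of mesh facets inside $\Omega$. We use the standard trace inequality
$$\|w\|_{\Sigma\cap T}^2\lesssim h^{-1}\|w\|_T^2+h\|\nabla w\|_T^2\qquad(w\in H^1(T)).\tag{11}$$
On $\Gamma$, it follows by extending $w$ to a ball of radius $Ch$ and integrating along $e$.

On facets, let $[v]=v^+\otimes \mathbf n^++v^-\otimes \mathbf n^-$, and let $\{\nabla v\}$ be the average. On $\Gamma$, let $[v]=v\otimes\mathbf n$ and $\{\nabla v\}=\nabla v$, with traces taken from $\Omega$. With elementwise derivatives $\nabla_h$ and $\Delta_h$, set
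$$a_h(w,v)=(\nabla_hw,\nabla_hv)-\langle\{\nabla w\},[v]\rangle_\Sigma-\langle\{\nabla v\},[w]\rangle_\Sigma+\frac\alpha h\langle[w],[v]\rangle_\Sigma,$$
$$|||v|||^2=\|\nabla_hv\|^2+h^{-1}\|[v]\|_\Sigma^2+h\|\{\nabla v\}\|_\Sigma^2+h^2\|\Delta_hv\|^2.$$
In Case II the velocities are continuous, so only $\Gamma$ contributes to the surface terms of $a_h$.

The form $a_h$ is symmetric and bounded in this norm. The Gauss–Green formula for $BV(\Omega)$ gives
$$a_h(z,v)=(-\Delta z,v)\qquad(z\in H^2\cap H_0^1,\ v\in X_h+H^2).\tag{12}$$

**Lemma 7.** There are constants $\alpha_0,c_2>0$ such that $a_h(v,v)\ge c_2|||v|||^2$ on $X_h$ for all $\alpha\ge\alpha_0$.

*Proof.* Let $\bar v$ be the mean of $v$ on $\omega_T$. Then $v-\bar v=\pi(v-\bar v)$. The $L^1$ Poincaré inequality holds uniformly on the star-shaped sets $\omega_T$ [7, §4.3], and it extends to $BV$ by approximation. Together with (1) and the inverse inequality, it gives
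$$\|\nabla v\|_T\lesssim h^{-n/2-1}\|v-\bar v\|_{L^1(\omega_T)}\lesssim h^{-n/2}|Dv|(\omega_T)\lesssim\|\nabla_hv\|_{\omega_T}+h^{-1/2}\|[v]\|_{\Sigma\cap\omega_T}.$$
Put $J=h^{-1/2}\|[v]\|_\Sigma$. Summing over $T$ and using (11) and inverse inequalities, we get $|||v|||\lesssim\|\nabla_hv\|+J$. Hence
$$a_h(v,v)\ge\|\nabla_hv\|^2-C(\|\nabla_hv\|+J)J+\alpha J^2.$$
Young's inequality finishes the proof. ∎

Fix $\alpha\ge\alpha_0$ and $0<\tau\le c_2$. Constants may now depend on them. Theorem 1(d), (11) and inverse inequalities give
$$\begin{aligned}|||z-\pi z|||+h^{-1}\|z-\pi z\|&\lesssim h^s\|z\|_{s+1}&&(1\le s\le r-1),\\ |||\pi z|||+h^{-1}\|z-\pi z\|&\lesssim\|z\|_1&&(z\in H^1_0),\\ \|\nabla\pi^0y\|+h^{-1/2}\|y-\pi^0y\|_\Gamma&\lesssim\|y\|_1&&(y\in H^1).\end{aligned}\tag{13}$$

### 7.2 The boundary correction

Let $\theta_T$ be the mollifier $\eta_h$ translated to $B_T^*$. Restrict $f$ to $\omega_T$, extend it by zero, and define
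$$\mathcal R_Tf(x)=\int\theta_T(y)\int_0^1f(y+t(x-y))\cdot(x-y)\,dt\,dy.$$
Costabel and McIntosh [13] prove that this regularised Poincaré operator is bounded from $L^2$ to $H^1$ on any ball containing the support of the weight. By scaling, on a ball $B\supset T\cup\omega_T$ of radius $Ch$,
$$\|\mathcal R_Tf\|_B+h\|\nabla\mathcal R_Tf\|_B\lesssim h\|f\|_{\omega_T}.$$
On $\omega_T$, it maps $\nabla\psi$ to $\psi-\int\theta_T\psi$. It also maps polynomials of degree at most $r-1$ to polynomials of degree at most $r$ there.

Partition $\Gamma$ into measurable pieces $\Gamma_T\subset T$, with $T$ active. Define
$$\mathcal Nf=\mathcal R_Tf-\pi^0\mathcal R_Tf\quad\text{on }\Gamma_T.$$
By (1), this uses only the values of $\mathcal R_Tf$ on $\omega_T$. Since $\pi^0$ preserves constants,
$$\mathcal N\nabla\psi=\psi-\pi^0\psi\quad\text{on }\Gamma\qquad(\psi\in H^1(\Omega)).\tag{14}$$
By (1) and (11), $\|\mathcal Nf\|_{\Gamma_T}\lesssim h^{1/2}\|f\|_{\omega_T}$. Also $\mathcal N$ annihilates polynomials of degree at most $r-1$. The Bramble–Hilbert lemma therefore gives
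$$\|\mathcal Ng\|_\Gamma\lesssim h^{j+1/2}\|g\|_j\qquad(0\le j\le r).\tag{15}$$

### 7.3 The method

Find $u_h\in X_h$, $p_h\in W^0/\mathbb R$ and $m_h\in W^n$ such that, for all $v\in X_h$, $\mu\in W^n$ and $q\in W^0$,
$$\begin{aligned}a_h(u_h,v)+(\nabla p_h,v)-(m_h,\operatorname{div}v)&=(f,v)-\langle\mathcal Nf,v\cdot\mathbf n\rangle_\Gamma,\\ (\operatorname{div}u_h,\mu)&=0,\\ -(u_h,\nabla q)+\tau h^2(\nabla p_h-\Delta_hu_h,\nabla q)&=\tau h^2(\pi^1f,\nabla q).\end{aligned}\tag{16}$$

**Theorem 8.** For $h\le h_0$, problem (16) has a unique solution, and $\operatorname{div}u_h=0$ throughout $\Omega$. Replacing $f$ by $f+\nabla\psi$, with any $\psi\in H^1(\Omega)$, leaves $u_h$ unchanged.

If $u\in H^{s+1}$ for an integer $1\le s\le r-1$, then
$$|||u-u_h|||\lesssim h^s\|u\|_{s+1}.\tag{17}$$
If also $p\in H^s$, then
$$\|p-(p_h+m_h)\|_{L^2(\Omega)/\mathbb R}\lesssim h^s\big(\|u\|_{s+1}+\|p\|_s\big).\tag{18}$$
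If $u\in H^{s+1}$ and the Stokes problem on $\Omega$ is $H^2\times H^1$ regular, then
$$\|u-u_h\|\lesssim h^{s+1}\|u\|_{s+1}.\tag{19}$$

*Proof. Solvability.* The second equation says $u_h\in Z_h$. Define
$$\mathcal B(w,\xi;v,q)=a_h(w,v)+(\nabla\xi,v)-(w,\nabla q)+\tau h^2(\nabla\xi-\Delta_hw,\nabla q),$$
$$\mathcal L_f(v,q)=(f,v)-\langle\mathcal Nf,v\cdot\mathbf n\rangle_\Gamma+\tau h^2(\pi^1f,\nabla q).$$
On $Z_h\times W^0/\mathbb R$, the method reads $\mathcal B(u_h,p_h;\cdot)=\mathcal L_f$. Lemma 7 and Young's inequality give
$$\mathcal B(v,q;v,q)\ge\frac{c_2}2|||v|||^2+\frac\tau2h^2\|\nabla q\|^2.\tag{20}$$
So $(u_h,p_h)$ exists and is unique. Since $\operatorname{div}X_h=W^n$, the first equation then determines $m_h$ uniquely.

*Pressure robustness.* For $v\in Z_h$, (14) and two integrations by parts give
$$(\nabla\psi,v)-\langle\mathcal N\nabla\psi,v\cdot\mathbf n\rangle_\Gamma=\langle\pi^0\psi,v\cdot\mathbf n\rangle_\Gamma=(\nabla\pi^0\psi,v).$$
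Also $\pi^1\nabla\psi=\nabla\pi^0\psi$. Hence
$$\mathcal L_{\nabla\psi}=\mathcal B(0,\pi^0\psi;\cdot)\quad\text{on }Z_h\times W^0.\tag{21}$$
Adding $\nabla\psi$ to $f$ therefore adds $\pi^0\psi$ to $p_h$ and does not change $u_h$.

*Energy estimate.* Put $g=-\Delta u$. Then $\nabla p=f-g\in L^2$, so $p\in H^1$. Let $\varepsilon=u_h-u$ and $\xi=p_h-\pi^0p$. By (12), (21) and $(u,\nabla q)=0$,
$$\mathcal B(\varepsilon,\xi;v,q)=-\langle\mathcal Ng,v\cdot\mathbf n\rangle_\Gamma+\tau h^2(\pi^1g-g,\nabla q)\qquad(v\in Z_h,\ q\in W^0).\tag{22}$$
By (15) with $j=s-1$ and Theorem 1(d), the right side is at most
$$Ch^s\|u\|_{s+1}\big(|||v|||+h\|\nabla q\|\big).$$
By (13), the same bound holds for $\mathcal B(u-\pi u,0;v,q)$. Commutation gives $\pi u\in Z_h$. Add the two expressions with $(v,q)=(u_h-\pi u,\xi)$, and use (20) and (13). This yields
$$|||\varepsilon|||+h\|\nabla\xi\|\lesssim h^s\|u\|_{s+1},\tag{23}$$
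which proves (17).

*Pressure estimate.* For any $v\in X_h$, subtract $a_h(u,v)+(\nabla p,v)=(f,v)$ from the first equation of (16). Integrate $(\nabla(p-\pi^0p),v)$ by parts and use (14). The boundary terms containing $p$ cancel, leaving
$$a_h(\varepsilon,v)+(\nabla\xi,v)+(p-\pi^0p-m_h,\operatorname{div}v)=-\langle\mathcal Ng,v\cdot\mathbf n\rangle_\Gamma.$$

Choose the free constant in $p_h$ so that $\vartheta=m_h+\pi^n\xi\in W^n$ has mean zero. By Bogovskiĭ's theorem, there is $z\in H_0^1(\Omega)^n$ with $\operatorname{div}z=\vartheta$ and $\|z\|_1\lesssim\|\vartheta\|$. Take $v=\pi z$. Then $\operatorname{div}v=\vartheta$ and $(\nabla\xi,z)=-(\xi,\vartheta)$, so
$$(m_h+\xi,\vartheta)=a_h(\varepsilon,v)+(\nabla\xi,v-z)+(p-\pi^0p,\vartheta)+\langle\mathcal Ng,v\cdot\mathbf n\rangle_\Gamma.$$
Theorem 1(d), applied to $\xi$ minus its mean, gives $\|\xi-\pi^n\xi\|\lesssim h\|\nabla\xi\|$. Together with (13), (15) and (23), this implies
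$$\|\vartheta\|\lesssim h^s\|u\|_{s+1}+\|p-\pi^0p\|.$$
Now (18) follows from
$$p_h+m_h-p=\vartheta+(\xi-\pi^n\xi)-(p-\pi^0p).$$

*Velocity in $L^2$.* Let $(z,y)$ solve the Stokes problem with force $\varepsilon$, so that $\|z\|_2+\|y\|_1\lesssim\|\varepsilon\|$. By (12),
$$\|\varepsilon\|^2=a_h(\varepsilon,z)+(\varepsilon,\nabla y).$$
Subtract (22) with $(v,q)=(\pi z,-\pi^0y)$. Since $\operatorname{div}\varepsilon=\operatorname{div}z=0$ and $z|_\Gamma=0$, we obtain
$$\begin{aligned}\|\varepsilon\|^2={}&a_h(\varepsilon,z-\pi z)+\langle\varepsilon\cdot\mathbf n,y-\pi^0y\rangle_\Gamma+(\nabla\xi,z-\pi z)\\&+\langle\mathcal Ng,(z-\pi z)\cdot\mathbf n\rangle_\Gamma+\tau h^2(\nabla\xi-\Delta_h\varepsilon+g-\pi^1g,\nabla\pi^0y).\end{aligned}$$
By (13), (15), (23) and Theorem 1(d), each term is at most $Ch^{s+1}\|u\|_{s+1}\|\varepsilon\|$. This proves (19). ∎
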